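\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\oo}{o}
\DeclareMathOperator{\kk}{k}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Automorphism orbits and element orders in finite groups: a short proof of almost-solubility}
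\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\omega(G)$ and $\oo(G)$ count the automorphism orbits and the element orders of a finite group $G$. Bors, Giudici and Praeger proved that the index of the soluble radical $\Rad(G)$ is bounded in terms of $\omega(G)-\oo(G)$, and also in terms of $\omega(G)/\oo(G)$ and $\oo(\Rad(G))$. We give a short, computer-free proof. It improves their explicit bound in the first case and provides an explicit bound in the second. The main step is an elementary count, which rests on the fact that every element has a small power acting by inner automorphisms on many simple factors of the socle.
\end{abstract}

\section{Introduction}

Elements of different orders in a finite group lie in different orbits of the automorphism group. A group is thus as homogeneous as it can be when the order is the only invariant of an orbit. These are the \emph{AT-groups} of Zhang \cite{Zha92}. Several neighbouring conditions have been investigated. For instance, Du and Shi \cite{DS05} considered groups with just one more conjugacy class than element orders, and Giudici, Morgan and Praeger \cite{GMP25} bounded the order of a nonabelian simple group in terms of its numbers of automorphism orbits of $p$-elements.

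In their memoir \cite{BGP23}, Bors, Giudici and Praeger showed that a finite group which is close to being an AT-group is close to being soluble. Their proof, the only one we know of, is long. It involves extensive computer calculations in simple groups and a detailed analysis of the cosets of the socle in a group with trivial soluble radical. The purpose of this paper is to prove their theorem without either ingredient.

\subsection{Statement of the main result}

We keep the notation of \cite{BGP23}. Numbered references to that work follow its arXiv version.

\begin{definition}
Let $G$ be a finite group, with soluble radical $\Rad(G)$.
\begin{enumerate}
\item $\Ord(G)$ is the set of element orders of $G$, and $\oo(G):=|\Ord(G)|$.
\item $\omega(G)$ is the number of $\Aut(G)$-orbits on $G$, and $\m(G)$ is the largest number of such orbits that consist of elements of one and the same order.
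\item $\dd(G):=\omega(G)-\oo(G)$ and $\q(G):=\omega(G)/\oo(G)$.
\end{enumerate}
\end{definition}

Note that $1\le\q(G)\le\m(G)$.

\begin{theorem}\label{main}
For $x,y\ge0$, put
\[
f_1(x):=\exp\bigl(2\cdot10^8\,(2^x+x)^4\bigr),\qquad
f_2(x,y):=\exp\exp\bigl(2\cdot10^{10}\,(xy)^3\bigr).
\]
Every finite group $G$ satisfies the following:
\begin{enumerate}
\item $|G:\Rad(G)|\le f_1(\dd(G))$.
\item $|G:\Rad(G)|\le f_2(\q(G),\oo(\Rad(G)))$.
\end{enumerate}
\end{theorem}

This contains the whole of \cite[Theorem 1.1.2]{BGP23}. That theorem asserts the existence of increasing functions $f_1,f_2$ satisfying (1) and (2), and that in (1) one may take
\begin{equation}\label{old}
\exp(mE\e^E)\cdot\Bigl(\frac{m+3}{\log2}\Bigr)^{m\e^E}\cdot(m!)^{\e^E},
\qquad\text{where } m=2^x+x,\quad E=\log^c(m+3),
\end{equation}
and $c\approx8.768$ is a constant derived from the Monster. We check at the end of Section~\ref{secD} that our $f_1$ is smaller than \eqref{old}. Finding an explicit $f_2$ was left open in \cite[Subsection 1.1]{BGP23}. The separate result \cite[Theorem 1.1.3]{BGP23} on simple groups, which includes a characterisation of the Monster, is neither used nor reproved here.

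\subsection{Overview of the proof}

Section~\ref{secS} contains the one estimate on simple groups that we need, Proposition~\ref{simple}: the order of a nonabelian simple group $S$ is bounded in terms of $\q(S)/|\Out(S)|$. This depends on the classification of finite simple groups. A crude bound suffices, so no small cases need to be examined. Theorem~\ref{main}(1) follows quickly in Section~\ref{secD}.

The main new step is Proposition~\ref{key} in Section~\ref{secQ}. It says that if $S^n$ is a characteristic subgroup of $G$, then
\[
\q(S^t)\le t\cdot|\Out(S)|\cdot\q(G)\quad\text{for some }t\ge\sqrt n.
\]
The left-hand side involves only $S$ and $t$, and the inequality bounds both $|S|$ and $n$ in terms of $\q(G)$. For the proof, we group elements by the number $t$ of simple factors on which they act by inner automorphisms, and we vary only their components in those factors. Consequently we never count classes or orders in an outer coset of $S$, and we can treat one isomorphism type of simple factor at a time. This replaces the theory of \cite[Subsections 5.3--5.8]{BGP23}, with its use of Lang--Steinberg endomorphisms, centraliser bounds, conjugacy in wreath products and the Prime Number Theorem. For alternating groups, a similar count replaces the asymptotic formulas of Hardy--Ramanujan and Erd\H{o}s--Tur\'an.

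Several ideas come from \cite{BGP23}, although we prove all that we use of them:
\begin{itemize}
\item The estimate for groups of Lie type is an explicit form of the argument with maximal tori that opens \cite[Subsection 3.3]{BGP23}.
\item Section~\ref{secD} follows the plan of \cite[Section 4]{BGP23}. In particular, Lemma~\ref{quot} is \cite[Lemma 4.1(2)]{BGP23}, which extends \cite[Lemma 1.1]{Zha92}. Only its shorter proof is ours.
\item The reduction in Subsection~\ref{secRed} is \cite[Remark 5.1.1]{BGP23}, and the multiset counts in Corollary~\ref{cor} are as in \cite[Lemma 5.3.8]{BGP23}.
\item Comparing orbits and orders block by block, and passing from a permutation with few cycles to a power with many, both occur in \cite[Subsections 5.2 and 5.7]{BGP23}.
\end{itemize}

\subsection{A related open question}

It is asked in \cite[Question 1.3.1]{BGP23} whether $\q(G)$ alone bounds $|G:\Rad(G)|$. We do not settle this. However, Corollary~\ref{cor} makes no assumption on $\Rad(G)$. It therefore shows that $\q(G)$ alone bounds the order of the product of all nonabelian minimal normal subgroups of $G$.

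\section{Notation and preliminaries}

All groups are finite, $\log$ is the natural logarithm, and $\kk(G)$ is the number of conjugacy classes of $G$. We call a group \emph{semisimple} if its soluble radical is trivial.

If $S_1,\dots,S_n$ are nonabelian simple groups, then every automorphism of $S_1\times\dots\times S_n$ permutes the $S_i$. The socle of a semisimple group $H$ is such a product, and $H$ embeds into $\Aut(\Soc(H))$, see \cite[Section 3.3]{Rob96}. Hence
\begin{equation}\label{socle}
|H|\le n!\,\prod_{i=1}^n|\Aut(S_i)|\qquad\text{if }\Soc(H)=S_1\times\dots\times S_n.
\end{equation}
The order of a nonabelian simple group is even (Feit--Thompson) and has at least three prime divisors (Burnside). Up to isomorphism, at most two simple groups have any given order \cite{KLST90}.

For a group element $g$ and a positive integer $j$, we have
\begin{equation}\label{power}
\ord(g)=i\cdot\ord(g^j)\quad\text{for some }i\in\{1,\dots,j\},
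\end{equation}
namely for $i=\gcd(j,\ord(g))$. We will twice combine this with the following observation.

\begin{lemma}\label{perm}
For every permutation $g$ of $n\ge1$ points, there is a positive integer $\ell$ such that $g^\ell$ fixes at least $\max\{\ell,\sqrt n\}$ points.
\end{lemma}

\begin{proof}
Let $u_j$ be the number of points lying on $j$-cycles of $g$, and choose $\ell$ so that $u:=u_\ell$ is maximal. Then $g^\ell$ fixes at least $u$ points. Whenever $u_j\ne0$, we have $j\le u_j\le u$. Hence $\ell\le u$ and $n=u_1+\dots+u_u\le u^2$.
\end{proof}

\section{A bound for simple groups}\label{secS}

\begin{proposition}\label{simple}
Let $S$ be a nonabelian simple group and let $x\ge1$. If $\q(S)\le x\,|\Out(S)|$, then $\log|\Aut(S)|\le10^8x^3$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Sporadic groups}

If $S$ is a sporadic group, the Tits group, $\Alt(5)$ or $\Alt(6)$, then $|\Aut(S)|<10^{54}$, and there is nothing to prove.

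\subsection{Alternating groups}

Let $S=\Alt(n)$ with $n\ge7$. Then $\Aut(S)=\Sym(n)$, so $\omega(S)$ is the number of cycle types in $S$. For $k\in\Ord(S)$, let $t(k)$ be the largest number of fixed points of an element of order $k$ in $S$. Let $K$ be the set of those $k$ with $t(k)\ge\sqrt n$. By Lemma~\ref{perm} and \eqref{power}, every element order of $S$ has the form $ik$ with $k\in K$ and $1\le i\le t(k)$. Thus
\[
\oo(S)\le\sum_{k\in K}t(k).
\]

For $k\in K$, choose an element of $S$ of order $k$ with $t=t(k)$ fixed points. On these points, insert $i$ cycles of length $3$ and $2j$ transpositions, all disjoint, where $0\le i\le t/6$ and $0\le j\le t/8$. This produces at least $t^2/48$ different cycle types in $S$, each of order $k$, $2k$, $3k$ or $6k$. A given cycle type therefore arises from at most four values of $k$, and
\[
4\,\omega(S)\ge\sum_{k\in K}\frac{t(k)^2}{48}\ge\frac{\sqrt n}{48}\,\oo(S).
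\]
As $|\Out(S)|=2$, we obtain $\sqrt n\le384x$. Hence $\log|\Aut(S)|\le n\log n\le n^{3/2}\le10^8x^3$.

\subsection{Groups of Lie type}

Every remaining $S$ has the form $L/Z(L)$ with $L=\mathbf G^F$. Here $\mathbf G$ is a simply connected simple algebraic group of rank $r$ in characteristic $p$, and $F$ is a Steinberg endomorphism. Let $W$ be the Weyl group, and let $q\ge2$ be the common absolute value of the eigenvalues of $F$ on the character lattice (for Suzuki and Ree groups, $q^2$ is the field size). We use the following standard facts.
\begin{itemize}
\item[(L1)] $|L|\le q^{4r^2}$, $|Z(L)|\le r+1$ and $|\Out(S)|\le6(r+1)\log_2q$, by the order formulas in \cite[Sections 2.2 and 2.5]{GLS98}.
\item[(L2)] $L$ has $q^r$ semisimple conjugacy classes (Steinberg; see \cite[Theorem 3.7.6]{Car85}).
\item[(L3)] Every $p'$-element of $L$ lies in $\mathbf T^F$ for some $F$-stable maximal torus $\mathbf T$, and $|\mathbf T^F|\le(q+1)^r$. The $L$-classes of such tori correspond to the $F$-conjugacy classes of $W$, of which there are at most $\kk(W)$. See \cite[Chapter 3]{Car85} or \cite[Sections 25 and 26]{MT11}.
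\item[(L4)] Let $P$ be the partition function. Then $\kk(W)=P(r+1)$ in type $A$, $\kk(W)\le2\sum_{i=0}^rP(i)P(r-i)$ in types $B$, $C$ and $D$, and $\kk(W)\le112$ otherwise \cite{Car72}. Since $P(j)\le\e^{\pi\sqrt{2j/3}}$ by \cite{Erd42}, we have $\kk(W)\le2(r+1)\e^{4\sqrt r}$ in all cases.
\end{itemize}

Put $\lambda:=r\log_2q$, so that $\lambda\ge r$ and $q^r=2^\lambda$. The facts above give
\[
|L|\le2^{4\lambda^2},\qquad|Z(L)|\le2\lambda,\qquad|\Out(S)|\le12\lambda,\qquad\kk(W)\le4\lambda\e^{4\sqrt\lambda}.
\]
By (L2),
\[
\omega(S)\ge\frac{\kk(S)}{|\Out(S)|}\ge\frac{\kk(L)}{|Z(L)|\,|\Out(S)|}\ge\frac{2^\lambda}{24\lambda^2}.
\]
The $p$-part of an element order of $S$ divides $|L|$, so it takes at most $5\lambda^2$ values. By (L3), the $p'$-part divides one of at most $\kk(W)$ numbers $|\mathbf T^F|$. Each of these has at most $2(q+1)^{r/2}\le2\cdot2^{4\lambda/5}$ divisors, because $q+1\le q^{8/5}$ for $q\ge2$. Hence $\oo(S)\le40\lambda^3\e^{4\sqrt\lambda}\,2^{4\lambda/5}$, and
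\[
\log x\ge\log\frac{\q(S)}{|\Out(S)|}\ge\frac{\log2}{5}\,\lambda-4\sqrt\lambda-\log(11520\lambda^6).
\]
If $\lambda\ge2500$, the right-hand side is at least $(0.138-0.08-0.023)\lambda>\lambda/30$. So $\lambda\le2500x$ in any case, and
\[
\log|\Aut(S)|\le4\lambda^2\log2+\log(12\lambda)\le6\lambda^2\le10^8x^3.
\]
This proves Proposition~\ref{simple}.\qed

\section{Proof of Theorem \ref{main}(1)}\label{secD}

\begin{lemma}\label{quot}
If $N$ is a characteristic subgroup of $G$ and $d=\dd(G)$, then $\m(G/N)\le2^d+d$.
\end{lemma}

\begin{proof}
Let $D$ be the set of integers that occur as element orders both in $N$ and in $G\setminus N$. Each of them accounts for at least two $\Aut(G)$-orbits, so $|D|\le d$.

Fix $k\in\Ord(G/N)$. For each element of order $k$ in $G/N$, choose a preimage $g$ whose order involves only primes dividing $k$. Write $\ord(g)=ku$, so that $u=|\langle g\rangle\cap N|$. Let $p$ be a prime divisor of $k$, and let $u_p$ be the $p$-part of $u$. Then $u_p\in\Ord(N)$, while $\langle g\rangle\setminus N$ contains an element of order $pu_p$. So either $pu_p\in D$, or $u_p$ is the largest power of $p$ in $\Ord(N)$. It follows that $u$ is determined by the subset $D\cap\{pu_p: p\mid k\}$ of $D$.

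The chosen preimages thus have at most $2^d$ different orders, and so they lie in at most $2^d+d$ orbits of $\Aut(G)$. Since $\Aut(G)$ acts on $G/N$ by automorphisms, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $H=G/\Rad(G)$, write $\Soc(H)=S_1\times\dots\times S_n$ with simple $S_i$, and put $m=2^{\dd(G)}+\dd(G)$. By Lemma~\ref{quot}, $\m(H)\le m$.

Choose involutions $z_i\in S_i$. The involutions $z_1\cdots z_j$ with $1\le j\le n$ have different numbers of nontrivial coordinates. They therefore lie in different $\Aut(H)$-orbits, and $n\le m$. Next, an automorphism of $H$ that maps a nontrivial element of $S_i$ into $S_i$ must normalise $S_i$. Hence $\q(S_i)\le\m(S_i)\le\m(H)\le m$. Now Proposition~\ref{simple} and \eqref{socle} give
\[
\log|H|\le m\log m+m\cdot10^8m^3\le2\cdot10^8m^4.\qedhere
\]
\end{proof}

It remains to compare $f_1$ with \eqref{old}, whose last two factors are at least $1$. As $m\ge1$ and $c>8.7$, we have
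\[
E\ge(\log4)^{7.7}\log(m+3)\ge12\log(m+3)\ge16.
\]
The inequality of arithmetic and geometric means gives $m+3\ge4m^{1/4}$, so $\e^E\ge4^{12}m^3$. Thus $mE\e^E\ge4^{14}m^4>2\cdot10^8m^4$, as claimed.

\section{Proof of Theorem \ref{main}(2)}\label{secQ}

\subsection{Reduction to semisimple groups}\label{secRed}

Let $R=\Rad(G)$ and $H=G/R$. Since $R$ is characteristic, $\omega(H)\le\omega(G)$. For $g\in G$, the order of $g$ is the product of $\ord(gR)$ and the order of $g^{\ord(gR)}\in R$. Hence $\oo(G)\le\oo(H)\oo(R)$, and so $\q(H)\le\q(G)\oo(R)$. It therefore suffices to prove that
\begin{equation}\label{goal}
|H|\le\exp\exp\bigl(2\cdot10^{10}\,\q(H)^3\bigr)\quad\text{for every semisimple group }H.
\end{equation}

\subsection{Groups with a characteristic power of a simple group}

\begin{proposition}\label{key}
Let $S$ be a nonabelian simple group, and let $G$ be a group with a characteristic subgroup $M\cong S^n$, where $n\ge1$. Then there is an integer $t$ with $\sqrt n\le t\le n$ such that
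\[
\q(S^t)\le t\cdot|\Out(S)|\cdot\q(G).
\]
\end{proposition}

\begin{proof}
For $y\in G$, let $M_y$ be the product of those simple factors of $M$ that $y$ normalises and on which it induces an inner automorphism. Note that $M_y$ depends only on the coset $yM$. Since $y$ induces an inner automorphism of the centreless group $M_y$, there is a unique factorisation
\[
y=y_0y_1\quad\text{with } y_0\in C_G(M_y)\text{ and }y_1\in M_y.
\]
Moreover, $\ord(y)=\lcm(\ord(y_0),\ord(y_1))$, because $C_G(M_y)\cap M_y=1$. We define the \emph{type} of $y$ to be the pair $(t,k)$ with $M_y\cong S^t$ and $k=\ord(y_0)$. An automorphism $\alpha$ of $G$ permutes the simple factors of $M$, so it maps $M_y$, $y_0$ and $y_1$ to the corresponding objects for $y^\alpha$. In particular, it preserves types. Let $\mathcal T$ be the set of all types $(t,k)$ that occur in $G$ and have $t\ge\sqrt n$. It contains $(n,1)$, the type of the identity.

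We first count orbits. Let $y$ have type $(t,k)\in\mathcal T$. For every $z\in M_y$ we have $M_{y_0z}=M_y$, so $y_0z$ has components $y_0$ and $z$ and is again of type $(t,k)$. If $z,z'\in M_y$ and $\alpha\in\Aut(G)$ maps $y_0z$ to $y_0z'$, then $\alpha$ normalises $M_y$ and maps $z$ to $z'$. Hence the elements of type $(t,k)$ form at least $\omega(S^t)$ orbits, and
\begin{equation}\label{orbits}
\omega(G)\ge\sum_{(t,k)\in\mathcal T}\omega(S^t).
\end{equation}

We now count orders. Let $g\in G$. By Lemma~\ref{perm}, some power $g^\ell$ normalises at least $\max\{\ell,\sqrt n\}$ simple factors of $M$. The element $y:=g^{\ell|\Out(S)|}$ induces an inner automorphism on each of them. So its type $(t,k)$ lies in $\mathcal T$, and $\ell\le t$. By \eqref{power},
\[
\ord(g)=i\cdot\lcm(k,\ord(y_1)),\quad\text{where }1\le i\le t\,|\Out(S)|\text{ and }\ord(y_1)\in\Ord(S^t).
\]
Therefore
\begin{equation}\label{orders}
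\oo(G)\le\sum_{(t,k)\in\mathcal T}t\,|\Out(S)|\,\oo(S^t).
\end{equation}
By \eqref{orbits} and \eqref{orders}, $\q(G)$ is at least the smallest of the ratios $\omega(S^t)/(t\,|\Out(S)|\oo(S^t))$ with $(t,k)\in\mathcal T$. This is the assertion.
\end{proof}

\begin{corollary}\label{cor}
In the situation of Proposition~\ref{key}, put $x=\q(G)$. Then
\[
n\le6x\,|\Aut(S)|\qquad\text{and}\qquad\log|\Aut(S)|\le27\cdot10^8x^3.
\]
\end{corollary}

\begin{proof}
Let $t$ be as in Proposition~\ref{key}, and put $w=\omega(S)$ and $a=\oo(S)$. Then $w\ge a\ge4$. Since $\Aut(S^t)=\Aut(S)\wr\Sym(t)$, the orbits on $S^t$ correspond to multisets of $t$ orbits on $S$. Also, the order of an element of $S^t$ is determined by the multiset of the orders of its coordinates. Thus
\[
\omega(S^t)=\binom{w+t-1}{t}\qquad\text{and}\qquad\oo(S^t)\le\binom{a+t-1}{t}.
\]
In particular, $\omega(S^t)\ge\binom{t+3}{3}\ge t^3/6$. All element orders of $S^t$ divide $|S|$, so $\oo(S^t)\le|S|$. Hence $t^3/(6|S|)\le tx\,|\Out(S)|$, which gives $n\le t^2\le6x\,|\Aut(S)|$.

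By Proposition~\ref{simple}, the second bound follows once we know that $\q(S)\le3x\,|\Out(S)|$. This is clear if $w<3a$. If $w\ge3a$, then for all $j\ge1$ we have $j(w-a-1)\ge a$, which is equivalent to $(w+j)/(a+j)\ge(j+1)/j$. Therefore
\[
tx\,|\Out(S)|\ge\q(S^t)\ge\prod_{j=0}^{t-1}\frac{w+j}{a+j}\ge\frac wa\prod_{j=1}^{t-1}\frac{j+1}{j}=t\,\q(S),
\]
as required.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}(2)}

Let $H$ be semisimple, and put $x=\q(H)$ and $B=\exp(27\cdot10^8x^3)$. Write $\Soc(H)=S_1^{n_1}\times\dots\times S_r^{n_r}$, where the $S_i$ are simple and pairwise nonisomorphic. Each $S_i^{n_i}$ is characteristic in $H$, so Corollary~\ref{cor} gives $|\Aut(S_i)|\le B$ and $n_i\le6xB$.

The numbers $|S_i|$ are even and at most $B$, and no value occurs more than twice, so $r\le B$. The socle therefore has $n\le6xB^2\le B^3$ simple factors in all. By \eqref{socle},
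\[
|H|\le(nB)^n\le B^{4B^3}\le\exp(B^4)\le\exp\exp(2\cdot10^{10}x^3).
\]
This is \eqref{goal}, and the proof of Theorem~\ref{main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{BGP23} A.~Bors, M.~Giudici and C.\,E.~Praeger, \emph{Automorphism orbits and element orders in finite groups: almost-solubility and the Monster}, Mem. Amer. Math. Soc. \textbf{287} (2023), no.~1427; arXiv:1910.11781.

\bibitem{Car72} R.\,W.~Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} \textbf{25} (1972), 1--59.

\bibitem{Car85} R.\,W.~Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{DS05} X.~Du and W.~Shi, Finite groups with conjugacy classes number one greater than its same order classes number, arXiv:math/0509376.

\bibitem{Erd42} P.~Erd\H{o}s, On an elementary proof of some asymptotic formulas in the theory of partitions, \emph{Ann. of Math. (2)} \textbf{43} (1942), 437--450.

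\bibitem{GMP25} M.~Giudici, L.~Morgan and C.\,E.~Praeger, Finite simple groups have many classes of $p$-elements, \emph{Pacific J. Math.} \textbf{336} (2025), 137--160.

\bibitem{GLS98} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{KLST90} W.~Kimmerle, R.~Lyons, R.~Sandling and D.\,N.~Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc. (3)} \textbf{60} (1990), 89--122.

\bibitem{MT11} G.~Malle and D.~Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{Rob96} D.\,J.\,S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd edition, Springer, 1996.

\bibitem{Zha92} J.~Zhang, On finite groups all of whose elements of the same order are conjugate in their automorphism groups, \emph{J. Algebra} \textbf{153} (1992), 22--36.

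\end{thebibliography}

\end{document}
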